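\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf A SHORT PROOF OF THE CHARACTERIZATION\\ OF VERONESE VARIETIES\\ IN GRASSMANNIANS OF LINES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Arrondo's theorem that the Veronese variety is the only smooth, nondegenerate, uncompressed $n$-fold in $G(1,2n+1)$ admitting an isomorphic projection to $G(1,n+1)$. Instead of studying secant varieties, we intersect the lines of the family with three tangent spaces of the variety they sweep out.
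\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}

A smooth $n$-fold in an ambient space of dimension $2n$ is seldom an isomorphic projection. Severi [S] found that the Veronese surface is the one exception in $\PP^4$, and Zak [Z] showed that in $\PP^{2n}$ the extremal exception is the double Veronese embedding of $\PP^n$.

For Grassmannians of lines, the case of surfaces was settled by Arrondo and Sols [AS]. Arrondo [A, Theorem 3.1] then treated every dimension. He considered a smooth nondegenerate $n$-fold $X\subset G(1,2n+1)$ whose lines sweep out a variety $Z$ of dimension $n+1$. He showed that if $X$ projects isomorphically to $G(1,n+1)$, then $X$ is $\PP^n$, embedded by $\OO(1)\oplus\OO(1)$. Later, Arrondo, Sierra and Ugaglia [ASU] recovered this as a corollary of a structure theorem for projectable $n$-folds in $G(1,N)$ with $N\ge n+3$. Arrondo and Paoletti [AP] gave an analogue for linear spaces of any dimension, assuming that they are pairwise disjoint and that the secant defect is positive. See [MT, \S4] for a survey.

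The proof in [A] is modelled on Zak's. It joins two general points of $X$ by a conic and computes the dimensions of all the higher secant varieties. From these it builds a linear system of divisors on $X$, which it uses to map $X$ to $\PP^n$ and to split the universal bundle.

The proof given here needs none of these steps. The Veronese variety is the family of lines meeting three pairwise disjoint $n$-planes, and we construct three such $n$-planes directly. Every tangent space of $Z$ meets every line of $X$ (Lemma 2.1). For a general tangent space, the points of intersection span at most an $n$-plane (Lemma 2.2). Three general tangent spaces then give the three $n$-planes, unless $Z$ is a cone whose vertex meets all the lines. The smoothness of $X$ excludes this (Proposition 2.4). The main tools are generic smoothness, the symmetry of the second fundamental form, Stein factorization and the duality of Schubert classes. We use no result of the papers above.

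Section 1 fixes the setting, Section 2 contains the auxiliary results, and Section 3 deduces the theorem for all $n\ge1$. Section 4 compares the argument with that of [A] and explains the role of smoothness.

\section{Preliminaries.}

The ground field $k$ is algebraically closed of characteristic zero. Let $n\ge1$, $V=k^{2n+2}$ and $W=k^{n+2}$.

\begin{notation}
We identify a linear subspace of $\PP^{2n+1}$ with the corresponding subspace of $V$. Its \emph{dimension} is the projective one, and its \emph{rank} is its dimension as a vector space. A nonzero vector and the point it defines get the same letter. Following [A], we write $\ell$ for a point of a Grassmannian and $L$ for the corresponding line. We write $G(1,P)$ for the variety of lines in a linear space $P$.
\end{notation}

\begin{example}
Let $V=P_1\oplus P_2$ and let $\varphi\colon P_1\to P_2$ be an isomorphism. The lines $\langle u,\varphi(u)\rangle$, for $0\neq u\in P_1$, form the \emph{Veronese variety}. It is the image of $\PP^n$ under the embedding given by $\OO(1)\oplus\OO(1)$.
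\end{example}

\begin{remark}\label{three}
Let $P_1,P_2,P_3$ be pairwise disjoint $n$-planes in $\PP^{2n+1}$. Then the lines meeting all three form a Veronese variety. Indeed, $V=P_1\oplus P_2$, and $P_3$ is the graph of an isomorphism $\varphi\colon P_1\to P_2$. The only line through the point $u+\varphi(u)$ that meets $P_1$ and $P_2$ is $\langle u,\varphi(u)\rangle$.
\end{remark}

Let $X\subset G(1,2n+1)$ be an irreducible closed subvariety of dimension $n$, and let $Z\subset\PP^{2n+1}$ be the union of its lines. One calls $X$ \emph{nondegenerate} if $Z$ lies in no hyperplane, and \emph{uncompressed} if $\dim Z=n+1$. It \emph{can be isomorphically projected to $G(1,n+1)$} if some linear map $\pi\colon V\to W$ is injective on every line of $X$ and makes $\ell\mapsto\pi(L)$ an embedding of $X$. This condition is open in $\pi$, so it implies:
\begin{itemize}
\item[$(*)$] \emph{For general $\pi\in\Hom(V,W)$, the space $\pi(L+L')$ has rank at least $3$ for all distinct $\ell,\ell'\in X$.}
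\end{itemize}

For a smooth point $p$ of $Z$, let $T_p\subset V$ be the tangent space at $p$ to the affine cone $\widehat Z$ over $Z$. The differential of the Gauss map $p\mapsto T_p$ is the \emph{second fundamental form}
\[
\II_p\colon T_p\times T_p\to V/T_p
\]
(see [GH]). It is bilinear and symmetric. If $r$ is a vector field on $\widehat Z$ near $p$, viewed as a function with values in $V$, then $\II_p(v,r(p))$ is the derivative $\partial_v r$ modulo $T_p$.

\section{Some auxiliary results.}

In this section $X$ is smooth, nondegenerate and uncompressed, and satisfies $(*)$. In particular each $T_p$ has rank $n+2$, and $Z$ is not a linear space.

The first lemma comes from the infinitesimal computation in [A, proof of Lemma 2.2]. We use the same kind of special projection, but we work without coordinates and draw a different conclusion.

\begin{lemma}\label{meets}
For every smooth point $p$ of $Z$, the space $T_p$ meets every line of $X$.
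\end{lemma}

\begin{proof}
Consider the vector bundles $I=\{(\ell,p)\mid p\in L\}$ and $F=\{(\ell,p,q)\mid p,q\in L\}$ over $X$. By generic smoothness, the differential of $I\to V$ at a general point $(\ell,p)$ has image $T_p$.

Suppose that the lemma fails. Disjointness is an open condition and $I\times I$ is irreducible. So for a general pair of points $(\ell,p),(\ell',q')$ of $I$ we have $T_p\cap L'=0$ and, symmetrically, $T_{q'}\cap L=0$. Complete $q'$ to a basis $p',q'$ of $L'$, and put $N=\langle p-p',q'\rangle$. Then $T_p\cap N=0$, and $L+T_{q'}$ has rank $n+4$. Hence the images of $T_p$ and $L+T_{q'}$ in $V/N$ have rank at least $n+2$. A general linear map $\pi_0\colon V\to W$ vanishing on $N$ therefore satisfies
\[
\pi_0(T_p)=W=\pi_0(L+T_{q'}).
\]

For $\pi\in\Hom(V,W)$, define $\theta_\pi\colon F\times F\to W\times W$ by
\[
\theta_\pi\bigl((\ell_1,p_1,q_1),(\ell_2,p_2,q_2)\bigr)=\bigl(\pi(p_1-p_2),\,\pi(q_1-q_2)\bigr).
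\]
The map $\theta_{\pi_0}$ vanishes at $x_0=((\ell,p,0),(\ell',p',q'))$, and its differential there is surjective. Indeed, moving $(\ell_1,p_1)$ while keeping $q_1=0$ gives $\pi_0(T_p)\times0=W\times 0$. Moving $q_1$ in $L$ and moving $(\ell_2,p_2,q_2)$ gives $\pi_0(L+T_{q'})=W$ in the second component.

Thus the morphism $(\pi,x)\mapsto(\pi,\theta_\pi(x))$ is smooth, and hence open, on a neighbourhood of $(\pi_0,x_0)$. We may assume that on this neighbourhood $\ell_1\ne\ell_2$ and $p_2,q_2$ are independent. Its image contains $(\pi,0)$ for general $\pi$. So for general $\pi$ there are $\ell_1\neq\ell_2$ with $\pi(L_2)\subset\pi(L_1)$, contrary to $(*)$.
\end{proof}

\begin{definition}
Let $p$ be a smooth point of $Z$. By nondegeneracy, the lines not contained in $T_p$ form a dense open subset of $X$. Each of them meets $T_p$ in exactly one point, and we let $P_p\subset T_p$ be the span of these points. The space $P_p$ meets the general line of $X$, and therefore every line of $X$.
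\end{definition}

\begin{lemma}\label{small}
If $n\ge2$ and $p\in Z$ is general, then $\dim P_p\le n$.
\end{lemma}

\begin{proof}
The Gauss map is not constant, since $Z$ is not linear. Hence $\II_p\ne0$. We show that $\II_p$ vanishes on $P_p\times P_p$, which forces $P_p\neq T_p$.

Let $\ell\in X$ with $L\not\subset T_p$. By Lemma~\ref{meets}, the spaces $L\cap T_x$ form a line bundle for $x\in\widehat Z$ near $p$. A local generator is a vector field on $\widehat Z$ with values in the fixed space $L$, so its derivatives also lie in $L$. Therefore
\[
\II_p(T_p,\,L\cap T_p)\subset \bar L:=(L+T_p)/T_p .
\]
The spaces $\bar L$ have rank one. By nondegeneracy they span $V/T_p$, which has rank $n\ge2$. So $\bar L\cap\bar L'=0$ for general $\ell,\ell'\in X$, and the symmetry of $\II_p$ gives
\[
\II_p(L'\cap T_p,\,L\cap T_p)\subset\bar L\cap\bar L'=0 .
\]
By continuity and bilinearity, $\II_p(P_p,P_p)=0$.
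\end{proof}

It remains to see that $P_p$ moves with $p$. For this we imitate the proof of Zak's theorem on tangencies [Z, Chapter I], in which connectedness produces a forbidden tangent vector. The following weak connectedness statement is enough. Its proof, by translates and Stein factorization, follows the method of Fulton and Hansen [FH]; see [D] for connectedness theorems in Grassmannians.

\begin{lemma}\label{connected}
Let $A,K\subset G(1,m)$ be irreducible closed subvarieties and let $o\in\PP^m$. Suppose that the lines of $A$ cover $\PP^m$ and that $K$ contains all the lines through $o$. Then every connected component of $A\cap K$ contains a line through $o$.
\end{lemma}

\begin{proof}
Put $\Gamma=GL_{m+1}$ and $U=\{(\gamma,\ell)\in\Gamma\times A\mid\gamma\ell\in K\}$. The map $(\gamma,\ell)\mapsto(\ell,\gamma\ell)$ makes $U$ a fibre bundle over $A\times K$. Its fibre is the stabilizer of a line, which is a connected group, so $U$ is irreducible. Let $U\to S\to\Gamma$ be the Stein factorization of the proper map $U\to\Gamma$. Then $S$ is irreducible and finite over $\Gamma$.

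By the hypotheses, the closed subset $U_o=\{(\gamma,\ell)\in U\mid o\in\gamma L\}$ maps onto $\Gamma$. Its image in $S$ is closed and of dimension $\dim\Gamma$, so it is all of $S$. Thus $U_o$ meets every connected component of every fibre of $U\to\Gamma$. The fibre over the identity is $A\cap K$.
\end{proof}

\begin{proposition}\label{cone}
A linear space $P$ that meets every line of $X$ is not contained in the general tangent space of $Z$.
\end{proposition}

\begin{proof}
Suppose that it is, and put $a=\dim P$. By generic smoothness, the closure $Y$ of the projection of $Z$ from $P$ has dimension $n-a$. So $Z$ is the cone over $Y$ with vertex $P$, and $Y$ is not linear (in particular, not a point).

Let $z\in Z$ be general. A line of $X$ through a point of $\langle P,z\rangle\setminus P$ meets $P$, so it lies in $\langle P,z\rangle$. Hence $\langle P,z\rangle$ is covered by the lines of some irreducible component $X_z$ of $X\cap G(1,\langle P,z\rangle)$. As $X$ is uncompressed, only finitely many of these lines pass through $z$, so $\dim X_z=a$.

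\smallskip
\emph{Step 1: the lines of $X_z$ that lie in $P$ cover $P$.}
Let $X^\circ\subset X$ be the set of lines not contained in $P$. Consider the map $X^\circ\to P\times Y$ that sends a line to its intersection with $P$ and its projection from $P$. It suffices to show that this map is not dominant, for then a line of $X_z$ through a general point of $P$ cannot belong to $X^\circ$.

If the map is dominant, some irreducible component $R$ of $X^\circ\times_PX^\circ$ dominates $P\times Y\times Y$. Since $\dim(P\times Y)=n$, the first projection $R\to X$ is dominant. Consider the planes $L+L'$, for $(\ell,\ell')\in R$ with $\ell\ne\ell'$. The closure of their union is irreducible and contains $Z$. By $(*)$, a general $(n-1)$-plane misses all of them, so this closure has dimension at most $n+1$ and equals $Z$. Projecting from $P$, we see that $Y$ contains the line through two general points of $Y$. So $Y$ is linear, a contradiction.

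\smallskip
We can therefore choose an irreducible component $D_z$ of $X_z\cap G(1,P)$ whose lines cover $P$. Since $D_z\neq X_z$, it has dimension exactly $a-1$. Now fix two general points $z,o\in Z$. By nondegeneracy, $o\notin T_z$.

\smallskip
\emph{Step 2: $D_z$ meets $D_o$.}
Both have the middle dimension in $G(1,P)$. Their classes are nonnegative combinations of the Schubert classes of that dimension, which are orthonormal for the intersection product. In both, the class of the lines through a point has positive coefficient, because both families cover $P$. Hence $D_z\cdot D_o>0$.

\smallskip
\emph{Step 3: for some $\ell_0\in D_z$, the space $T_{\ell_0}X\subset\Hom(L_0,V/L_0)$ contains a nonzero vector of the form $\xi\otimes o$, with $\xi\in L_0^*$.}
Let $K$ be the set of lines contained in one of the planes $\langle L,o\rangle$, for $\ell\in D_z$. It is the image of a $\PP^2$-bundle over $D_z$, so it is closed and irreducible. It contains every line of $\langle P,o\rangle$ through $o$, and $K\cap G(1,P)=D_z$.

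By Step 2, $X_o\cap K$ meets $D_z$. By Lemma~\ref{connected}, applied in $\langle P,o\rangle$, none of its connected components is contained in $D_z$. So there is a germ of curve $t\mapsto\ell_t\in X_o\cap K$ with $\ell_0\in D_z$ and $L_t\not\subset P$ for $t\ne0$. Let $L'_t$ be the projection of $L_t$ from $o$ to $P$. Then $\ell'_0=\ell_0$, and $\ell'_t\in D_z\subset X$ by the definition of $K$.

Choose a complement $C$ of $L_0$ in $V$ that contains $o$, and use the affine chart $\Hom(L_0,C)$ of the Grassmannian. Projection from $o$ changes each vector by a multiple of $o$. So in this chart
\[
\ell_t-\ell'_t=t^e\,\xi_t\otimes o,\qquad\text{with } e\ge1,\quad \xi_t\in L_0^*,\quad \xi_0\neq0 .
\]
For any polynomial $h$ vanishing on $X$, dividing the identity $h(\ell_t)-h(\ell'_t)=0$ by $t^e$ and setting $t=0$ gives $dh_{\ell_0}(\xi_0\otimes o)=0$. Thus $\xi_0\otimes o\in T_{\ell_0}X$.

\smallskip
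\emph{Step 4: the contradiction.}
The cone $Z$ has tangent space $T_z$ at every point of $\langle P,z\rangle\setminus P$. So if $\ell\in X_z$ and $L\not\subset P$, every $v\in T_\ell X\subset\Hom(L,V/L)$ maps $L$ into $T_z/L$. Since $X$ is smooth, its tangent spaces form a vector bundle, and by continuity the same holds for all $\ell\in X_z$. Applied to the vector of Step 3, this gives $o\in T_z$, contrary to the choice of $o$.
\end{proof}

\section{The main theorem.}

\begin{theorem}[Arrondo]
Let $n\ge1$, and let $X\subset G(1,2n+1)$ be a smooth, irreducible, nondegenerate and uncompressed subvariety of dimension $n$. If $X$ can be isomorphically projected to $G(1,n+1)$, then it is a Veronese variety.
\end{theorem}

\begin{proof}
It suffices to find three pairwise disjoint $n$-planes that meet all the lines of $X$. By Remark~\ref{three}, $X$ then lies in a Veronese variety, and equals it because both are irreducible of dimension $n$.

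Let $n\ge2$. Choose general points $p_1,p_2,p_3\in Z$ one after another, and put $P_i=P_{p_i}$. Each $P_i$ meets all the lines of $X$, so Proposition~\ref{cone} gives $P_i\not\subset T_{p_j}$ for $i<j$. By the definition of $P_i$, this means that for general $\ell\in X$ the points $L\cap T_{p_i}\in P_i$ and $L\cap T_{p_j}\in P_j$ are distinct. Hence $L\subset P_i+P_j$, and $P_i+P_j=V$ by nondegeneracy. By Lemma~\ref{small}, both summands have rank at most $n+1$. So $P_i$ and $P_j$ are disjoint $n$-planes.

Let $n=1$. The projection identifies $X$, with its Pl\"ucker line bundle, with a curve in the plane $G(1,2)$. So $h^0(\OO_X(1))\le3$, and $X$ spans at most a plane in the Pl\"ucker space $\PP^5$. Suppose that this span lies in the quadric $G(1,3)$. Then the lines of $X$ are all coplanar or all concurrent. The first case is excluded by nondegeneracy and the second by Proposition~\ref{cone}. Hence $X$ is a smooth plane section of $G(1,3)$, that is, a ruling of a smooth quadric surface. Any three lines of the other ruling will do.
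\end{proof}

\section{Remarks on the proof.}

Two ideas are taken from [A]. One is the differentiation at a special projection in Lemma~\ref{meets}. The other, used in Step 1 of Proposition~\ref{cone}, is that planes spanned by two lines of $X$ fill up dimension at most $n+1$; it appears in the proof of [A, Lemma 2.3]. The conics, the higher secant varieties, the tangency lemma, the linear system and the splitting of the bundle are no longer needed. The case $n=1$, for which [A] refers to earlier notes, is included. We make this detailed comparison only with [A], since our account of [ASU] and [AP] relies on their abstracts and on [MT].

The cones of Proposition~\ref{cone} are not discussed in [A]. There, the proof of Lemma 2.2 chooses coordinates making two maps $d_1,d_2$ bijective. In our notation this choice requires $T_p\cap L'=0$, so what that computation gives directly is our Lemma~\ref{meets}. To go further one has to exclude the cones, and the next example shows that $(*)$ alone cannot do this.

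\begin{example}
Let $n\ge2$. Take an $(n-1)$-plane $P\subset\PP^{2n+1}$, a rational normal curve $Y$ spanning a complementary $(n+1)$-plane, and an embedding $f\colon Y\to P$. Let $X$ consist of the lines in $\langle P,y\rangle$ through $f(y)$, for all $y\in Y$. It is irreducible of dimension $n$, and $Z$ is the cone over $Y$ with vertex $P$. So $X$ is nondegenerate and uncompressed.

The centre of a general $\pi$ misses $Z$, so $\pi$ is injective on each $\langle P,y\rangle$. If $\pi(L)\subset\pi(P)$, then $L\subset P$, and $\pi(L)$ determines $L$. Otherwise $\pi(L)\cap\pi(P)$ is the point $\pi(f(y))$, which determines $y$ and then $L$. Thus $(*)$ holds. Yet $P$ meets every line of $X$ and lies in every tangent space of $Z$.
\end{example}

This variety is singular along some of the lines contained in $P$. Our argument uses the smoothness of $X$ at a special point only once, in Step 4 of Proposition~\ref{cone}, and it is at a line of exactly this kind.

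Uncompressedness is used throughout, starting with the rank of $T_p$. So the proof does not address [A, Conjecture 0.1], which predicts that this hypothesis can be dropped.

\section*{References.}

\begin{description}
\item[{[A]}] Arrondo, E., \emph{Projections of Grassmannians of lines and characterization of Veronese varieties}, J. Algebraic Geom. \textbf{8} (1999); arXiv:alg-geom/9703032. Numbering refers to the arXiv version.

\item[{[AP]}] Arrondo, E. -- Paoletti, R., \emph{Characterization of Veronese varieties via projection in Grassmannians}, in Projective Varieties with Unexpected Properties, de Gruyter, 2005, 1--12.

\item[{[ASU]}] Arrondo, E. -- Sierra, J.C. -- Ugaglia, L., \emph{Classification of $n$-dimensional subvarieties of $G(1,2n)$ that can be projected to $G(1,n+1)$}, Bull. London Math. Soc. \textbf{37} (2005), 673--682.

\item[{[AS]}] Arrondo, E. -- Sols, I., \emph{On congruences of lines in the projective space}, M\'em. Soc. Math. France \textbf{50}, 1992.

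\item[{[D]}] Debarre, O., \emph{Th\'eor\`emes de connexit\'e pour les produits d'espaces projectifs et les grassmanniennes}, Amer. J. Math. \textbf{118} (1996), 1347--1367; arXiv:alg-geom/9503020.

\item[{[FH]}] Fulton, W. -- Hansen, J., \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. \textbf{110} (1979), 159--166.

\item[{[GH]}] Griffiths, P. -- Harris, J., \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 355--452.

\item[{[MT]}] Marchesi, S. -- Tocino, A., \emph{Homemade algebraic geometry. Celebrating Enrique Arrondo's 60th birthday}, arXiv:2403.19064.

\item[{[S]}] Severi, F., \emph{Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti}, Rend. Circ. Mat. Palermo \textbf{15} (1901).

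\item[{[Z]}] Zak, F.L., \emph{Tangents and Secants of Algebraic Varieties}, Transl. Math. Monographs \textbf{127}, Amer. Math. Soc., 1993.
\end{description}

\end{document}
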